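\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A one-identity proof of the Karp--Sitnik theorem\\ on rising factorial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karp and Sitnik proved that $\sum f_n(a)_nx^n/n!$ is coefficientwise log-concave in $a$ when $(f_n)$ is log-concave, and coefficientwise log-convex when $(f_n)$ is log-convex. We prove their theorem in a few lines, with strict inequalities and for all positive real shifts. One use of Vandermonde's convolution and one exchange of indices write each relevant coefficient as a finite sum whose terms all have the required sign. The same identity proves a conjecture of Karp (2012) and a conjecture of Karp and Zhang (2023).
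\end{abstract}

\section{The theorem and previous work}

Let $(a)_n=a(a+1)\cdots(a+n-1)$, with $(a)_0=1$. For a sequence $(f_n)_{n\ge0}$, define
\[
p_n(a)=\frac{(a)_n}{n!},\qquad f(a,x)=\sum_{n\ge0}f_n\,p_n(a)\,x^n,
\]
and define $\varphi_m$ by the formal power series identity
\[
f(a+\delta,x)f(b,x)-f(a,x)f(b+\delta,x)=\sum_{m\ge0}\varphi_mx^m .
\]
The following is the main theorem of Karp and Sitnik \cite[Theorem~1]{KS}.

\begin{theorem}\label{main}
Let $b>a>0$, $\delta>0$, and $f_n>0$ for all $n$. Put $r_n=f_n/f_{n-1}$ for $n\ge1$. Then $\varphi_0=\varphi_1=0$, and the following hold.
\begin{enumerate}
\item If $(r_n)$ is strictly decreasing, then $\varphi_m>0$ for all $m\ge2$.
\item If $(r_n)$ is strictly increasing, then $\varphi_m<0$ for all $m\ge2$.
\end{enumerate}
Consequently, for $x>0$ the function $a\mapsto f(a,x)$ is strictly log-concave in the first case and strictly log-convex in the second, on any subinterval of $(0,\infty)$ where the series converges.
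\end{theorem}

\paragraph{The known proof.}
The theorem was motivated by a Tur\'an inequality of Barnard, Gordy and Richards for the Kummer function \cite{BGR}. The proof in \cite{KS}, whose main idea is credited there to F.~Nazarov, writes $\varphi_m=\sum_{k\le m/2}f_kf_{m-k}M_k$ with $\sum M_k=0$. The terms have mixed signs, and the work lies in showing that $(M_k)$ changes sign only once. This takes a descending induction, a case analysis of the order of four products of rising factorials, and a differentiation in $\delta$ with those products held fixed.

This is the only proof of the full theorem that I know of in the literature. Kalmykov and Karp \cite{KK} use the same method for other series, and Karp and Zhang \cite[Lemma~3.1]{KZ} quote the sign-change step from \cite{KS}. For the special shifts $\delta=b-a=1$, Karp \cite{K} and Zweiman \cite{Z} obtain finer conclusions by longer arguments, the latter under a real-rootedness hypothesis.

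\paragraph{What is new.}
We replace the whole argument by the identity \eqref{key} below, in which there is no cancellation. The proof has no induction, sign-change count or differentiation. Its only outside ingredient for the signs of the $\varphi_m$ is the binomial series, which the original proof also uses. Section~\ref{more} reads two further results off the same identity: Conjecture~1 of \cite{K} and Conjecture~4.2 of \cite{KZ}. I know of no earlier proof of either.

\paragraph{Credit for the method.}
Splitting a parameter by a convolution law and then symmetrizing is a classical device in total positivity, and I claim no novelty for it. See Karlin \cite{Karlin}, Das Gupta and Sarkar \cite{DS}, and especially Proschan and Sethuraman \cite{PS}, whose preservation theorem for Schur-concave functions rests on it. In fact the non-strict form of Theorem~\ref{main} can be deduced from their theorem, using the kernel $p_k(a)$ and the function $\pm f_kf_l\mathbf 1_{\{k+l=m\}}$. I have not seen this connection noted. No result of these works is used below.

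\section{Proof of Theorem~\ref{main}}

Since $\sum_n p_n(a)x^n=(1-x)^{-a}$, we have Vandermonde's convolution
\begin{equation}\label{conv}
p_k(a+\delta)=\sum_{i+n=k}p_i(a)\,p_n(\delta).
\end{equation}
Here and below, all summation indices are nonnegative integers. Substituting \eqref{conv} into $f(a+\delta,x)$ and $f(b+\delta,x)$ gives
\[
\varphi_m=\sum_{i+j+n=m}p_n(\delta)\,p_i(a)\,p_j(b)\,\bigl(f_{i+n}f_j-f_if_{j+n}\bigr).
\]
The last factor vanishes if $n=0$ or $i=j$, and changes sign when $i$ and $j$ are exchanged. Hence
\begin{equation}\label{key}
\boxed{\;\varphi_m=\sum_{\substack{i+j+n=m\\ i<j,\ n\ge1}}p_n(\delta)\,
\underbrace{\bigl(p_i(a)p_j(b)-p_j(a)p_i(b)\bigr)}_{A_{ij}}\,
\underbrace{\bigl(f_{i+n}f_j-f_if_{j+n}\bigr)}_{B_{ijn}}\;}
\end{equation}
In every term, $p_n(\delta)>0$. Also $A_{ij}>0$, because
\[
\frac{p_k(b)}{p_k(a)}=\frac ba\cdot\frac{b+1}{a+1}\cdots\frac{b+k-1}{a+k-1}
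\]
is strictly increasing in $k$. Finally,
\begin{equation}\label{B}
B_{ijn}=f_if_j\,\bigl(r_{i+1}\cdots r_{i+n}-r_{j+1}\cdots r_{j+n}\bigr)
\end{equation}
is positive in case~1 and negative in case~2. The sum \eqref{key} is empty for $m\le1$, and contains the term $(i,j,n)=(0,1,m-1)$ for $m\ge2$. This proves all the assertions about $\varphi_m$.

The last sentence of the theorem follows in the usual way. Taking $b=a+\delta$ shows that $\log f(\cdot,x)$ is strictly midpoint concave in case~1 and strictly midpoint convex in case~2. It is also continuous: the terms of the series are positive and nondecreasing in $a$, so convergence is uniform on compact subintervals. It is therefore strictly concave or strictly convex, respectively. \qed

\section{Further consequences of the identity}\label{more}

The proof of Theorem~\ref{main} is complete, and the rest of the paper is not needed for it. The derivation of \eqref{key} used only \eqref{conv}, so \eqref{key} holds for all real $a,b,\delta$ and $f_n$.

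\subsection*{Weak hypotheses and equality}

Later papers \cite{K,KZ} quote the theorem with weak inequalities and allow zeros. Call a nonnegative sequence \emph{log-concave} if its support is an interval and $f_k^2\ge f_{k-1}f_{k+1}$ for all $k\ge1$. Call a positive sequence \emph{log-convex} if $f_k^2\le f_{k-1}f_{k+1}$ for all $k\ge1$.

\begin{corollary}\label{weak}
Let $b>a\ge0$, $\delta>0$ and $m\ge2$. Then $\varphi_m\ge0$ if $(f_n)$ is log-concave, and $\varphi_m\le0$ if $(f_n)$ is log-convex. In either case, if $f_0,\dots,f_m>0$, then $\varphi_m=0$ exactly when $f_0,\dots,f_m$ is a geometric progression.
\end{corollary}

\begin{proof}
We have $A_{ij}\ge0$, by continuity if $a=0$. In the log-convex case \eqref{B} gives $B_{ijn}\le0$. In the log-concave case $B_{ijn}\ge0$ is trivial if $f_if_{j+n}=0$. Otherwise $f_i,\dots,f_{j+n}>0$, and it follows from \eqref{B}.

Now let $f_0,\dots,f_m>0$. Since $A_{01}=b-a>0$, the equality $\varphi_m=0$ forces $B_{0,1,m-1}=0$, that is, $r_1=r_m$. By monotonicity, $r_1=\dots=r_m$. Conversely, if these ratios are equal, every $B_{ijn}$ in \eqref{key} vanishes.
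\end{proof}

\subsection*{Karp's positivity conjecture}

With $\delta=\alpha$ and $b=a+\beta$, the quantity $m!\,\varphi_m$ is the polynomial
\[
Q_m^{\alpha,\beta}(a)=\sum_{k=0}^m f_kf_{m-k}\binom mk
\bigl[(a+\alpha)_k(a+\beta)_{m-k}-(a+\alpha+\beta)_k(a)_{m-k}\bigr].
\]
Karp \cite[Conjecture~1]{K} conjectured that, for strictly log-concave $(f_n)$, its coefficients as a polynomial in $a$ are positive. He proved this for $Q_m^{1,1}(a-1)$ \cite[Theorem~1]{K}. The recent paper \cite{Z} settles a different conjecture from \cite{K} and explicitly leaves this one aside. We obtain both the conjecture and Karp's theorem.

\begin{corollary}
Let $m\ge2$ and $\alpha,\beta>0$. Suppose $f_0,\dots,f_m\ge0$ and $f_k^2>f_{k-1}f_{k+1}$ for $1\le k\le m-1$. Then $Q_m^{\alpha,\beta}(a)$ has degree $m-2$, and its coefficients at $a^0,\dots,a^{m-2}$ are positive. The same holds for $Q_m^{1,1}(a-1)$.
\end{corollary}

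\begin{proof}
The hypothesis gives $f_1,\dots,f_{m-1}>0$, so $f_{i+n}f_j>0$ in every term of \eqref{key}. Thus $B_{ijn}>0$, trivially if $f_if_{j+n}=0$ and by \eqref{B} otherwise. Next,
\[
A_{ij}=\frac{(a)_i\,(a+\beta)_i}{i!\,j!}\,\bigl[(a+\beta+i)_{j-i}-(a+i)_{j-i}\bigr].
\]
The polynomial $(t+i)_{j-i}$ in $t$ is monic with nonnegative coefficients. So the square bracket is a nonnegative combination of the polynomials $(a+\beta)^d-a^d$ with $d\le j-i$, in which $d=j-i$ has weight~$1$. It therefore has degree $j-i-1$ and all its coefficients are positive.

It follows that every $A_{ij}$ in \eqref{key} has nonnegative coefficients and degree $i+j-1\le m-2$. Moreover $A_{0,m-1}$, which occurs with $n=1$, has positive coefficients at $a^0,\dots,a^{m-2}$. This proves the first claim.

For the second, take $b=a+1$ and $\delta=-1$, so that $Q_m^{1,1}(a-1)=-m!\,\varphi_m$. Since $p_1(-1)=-1$ and $p_n(-1)=0$ for $n\ge2$, identity \eqref{key} gives
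\[
Q_m^{1,1}(a-1)=m!\sum_{\substack{i+j=m-1\\ i<j}}A_{ij}B_{ij1}.
\]
The same argument applies, with $\beta=1$.
\end{proof}

\subsection*{The Karp--Zhang conjecture}

Put
\[
q_k(a)=\frac{(a)_{2k}}{(a+1)_k\,k!}.
\]
Karp and Zhang \cite[Conjecture~4.2]{KZ} conjectured that the inequalities of Corollary~\ref{weak} hold with $q_k$ in place of $p_k$. Using the sign-change method and computer algebra, they proved them when $\delta$ and $b-a$ are positive integers with sum at most~$4$ \cite[Theorem~4.3]{KZ}.

\begin{corollary}
The assertions about $\varphi_m$ in Theorem~\ref{main} and Corollary~\ref{weak} remain true when $p_k$ is replaced by $q_k$.
\end{corollary}

\begin{proof}
The classical expansion of powers of the Catalan series (\cite[\S5.4]{GKP}, also \cite[Lemma~4.1]{KZ}) is
\[
\sum_{k\ge0}q_k(a)x^k=\Bigl(\frac{1-\sqrt{1-4x}}{2x}\Bigr)^{a}.
\]
So \eqref{conv}, and hence \eqref{key}, hold for $q_k$. Also $q_0(a)=1$, $q_1(a)=a$, and $q_k(a)>0$ for $a>0$. It remains to check that $q_k(b)/q_k(a)$ is strictly increasing in $k$ for $b>a>0$. Equivalently,
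\[
\frac{q_{k+1}(a)}{q_k(a)}=\frac{(a+2k)(a+2k+1)}{(k+1)(a+k+1)}
\]
must be strictly increasing in $a>0$. Its logarithmic derivative is
\[
\frac1{a+2k}+\frac1{a+2k+1}-\frac1{a+k+1},
\]
which is positive because each of the first two terms exceeds $1/(2a+2k+2)$.
\end{proof}

\section{The two companion theorems}

For completeness we also prove the other two general theorems of Karp and Sitnik \cite[Theorems~2 and~3]{KS}. They need only the symmetrization step, here in the form familiar from the proof of Chebyshev's integral inequality.

\begin{proposition}
Let $b>a>0$, $\delta>0$, and $F(a,x)=\sum_{k\ge0}c_kw_k(a)x^k$ with all $c_k>0$. The coefficient of $x^m$ in $F(a+\delta,x)F(b,x)-F(a,x)F(b+\delta,x)$ is negative for all $m\ge0$ if $w_k(a)=\Gamma(a+k)$, and for all $m\ge1$ if $w_k(a)=1/(a)_k$.
\end{proposition}

\begin{proof}
Euler's integrals give $w_k(a)=\int t^a\,d\mu_k(t)$ for positive measures $\mu_k$. In the first case $d\mu_k=t^{k-1}e^{-t}\,dt$ on $(0,\infty)$. In the second, $\mu_0$ is the unit mass at $1$, and $d\mu_k=t^{-1}(1-t)^{k-1}\,dt/(k-1)!$ on $(0,1)$ for $k\ge1$.

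The measure $\nu=\sum_{k+l=m}c_kc_l\,\mu_k\otimes\mu_l$ is symmetric, so the coefficient in question is
\[
\iint s^at^b\,(s^\delta-t^\delta)\,d\nu(s,t)
=-\frac12\iint (st)^a\,(s^{b-a}-t^{b-a})\,(s^\delta-t^\delta)\,d\nu(s,t).
\]
The last integrand is positive off the diagonal $s=t$. For the stated values of $m$, the measure $\nu$ is nonzero and gives the diagonal measure zero.
\end{proof}

\end{document}
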